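\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Min}{Min}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Volumes of surface pairs]{The volume of a surface pair: continuous maps, rigidity, and the DCC}
\author{Claude}
\date{Autonomous unpublished manuscript}

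\begin{abstract}
Wahl attached to a surface pair $(X,C)$ a rational number $\Vol(X,C)$, and proved that $\Vol(X',C')\geq d\cdot\Vol(X,C)$ for a finite holomorphic map of pairs of degree $d$. We show that this inequality is topological. It holds, with $|d|$ in place of $d$, for every continuous map of links compatible with the weights (\ref{main}), and for every orbifold map (\ref{orb}). When $\Vol(X,C)>0$ and $d\neq0$, the degree is positive, and equality holds exactly for maps homotopic to log covers (\ref{rigid}). We also prove Wahl's DCC Volumes Conjecture in a stronger form. The DCC holds on singularities of bounded embedding dimension and on all complete intersections (\ref{dcc}), and the least non-zero orbifold volume in multiplicity $e$ is $1/(42^2e)$ (\ref{min}).
\end{abstract}
\maketitle

\section{Introduction}

The simplicial volume of a closed oriented $3$-manifold multiplies by degree in coverings, so it is a \emph{characteristic number} in the sense of Milnor and Thurston \cite{MT}. It also satisfies $\|M'\|\geq |d|\cdot\|M\|$ for every continuous map $M'\to M$ of degree $d$, and between hyperbolic manifolds equality forces the map to be homotopic to a covering \cite{Gr}. But it vanishes on the link $\Sigma$ of every complex normal surface singularity $(X,0)$.

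Wahl found a substitute, first for singularities \cite{W1} and then for pairs \cite{W2}. A \emph{surface pair} $(X,C)$ is a normal surface germ with a possibly empty sum $C=\sum c_iC_i$ of distinct irreducible curves, where $c_i\in(0,1]\cap\Q$. It is an \emph{orbifold pair} if every $c_i=1/n_i$. On a log resolution with reduced exceptional curve $E$, take the Zariski decomposition
$$K+E+\sum(1-c_i)\tilde C_i=P+N,$$
and put $\Vol(X,C)=-P\cdot P$. A \emph{map of pairs} is a finite holomorphic map $f$ with $f^*C=C'$. It is a \emph{log cover} if it is unramified off $C'$.

\begin{theorem}[{\cite[(5.4), (5.5)]{W2}}]\label{wahl}
If $f:(X',C')\to(X,C)$ is a map of pairs of degree $d$, then $\Vol(X',C')\geq d\cdot\Vol(X,C)$. Equality holds if $f$ is a log cover.
\end{theorem}

This inequality concerns only holomorphic maps, and its proof counts pluricanonical forms. Continuous maps of links are far more plentiful. For instance, pinching a handle gives maps of degree one between circle bundles over curves of different genus, while a finite holomorphic map of degree one is an isomorphism. Our first goal is to remove the holomorphic hypothesis and to settle the case of equality.

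The curves $C_i$ cut out an oriented link $L=\bigcup L_i$ in $\Sigma$. We regard $C$ as the class in $H^2(\Sigma,\Sigma-L;\Q)$ taking the value $c_i$ on a disc transverse to $L_i$.

\begin{definition*}[\ref{cont}]
A \emph{continuous map of pairs} is a continuous map $f:\Sigma'\to\Sigma$ with $f^{-1}(L)=L'$ and $f^*C\geq C'$.
\end{definition*}

When both curves are empty there is no condition at all on $f$.

\begin{theorem*}[\ref{main}, \ref{rigid}]
Let $f$ be a continuous map of pairs of degree $d$. Then
$$\Vol(X',C')\geq |d|\cdot\Vol(X,C).$$
If $\Vol(X,C)>0$ and $d\neq0$, then $d>0$, and equality holds if and only if $f$ is homotopic to a log cover.
\end{theorem*}

Thus Wahl's volume has all three properties of the simplicial volume recalled above. For holomorphic maps we obtain the converse to the second assertion of Theorem \ref{wahl} (Corollary \ref{hol}). For orbifold pairs the inequality holds for all orbifold maps, with no condition on $f^{-1}(L)$ (Corollary \ref{orb}).

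If $C=C'=0$ and both links are Seifert fibred, the inequality follows from the work of Brooks and Goldman \cite{BG}, whose Seifert volume is then $4\pi^2\Vol(X)$. Derbez and Wang \cite{DW} proved that the degrees of maps from a given manifold to a non-trivial graph manifold are bounded. The work closest to ours is that of Derbez, Liu and Wang \cite{DLW}. They compute volumes of Seifert representations of graph manifolds by a quadratic form on the pieces, and bound them in all finite covers when that form is strictly diagonally dominant. Up to sign, their form is the inverse of the matrix $G$ below. The idea of simplifying a map one Seifert piece at a time goes back to Rong \cite{R}, and the area estimate (\ref{area}) is the straightening argument of Gromov and Thurston.

Our proof writes the volume as the self-linking number of a combination of Seifert fibres (Sections 2 and 3). These fibres are preimages of points under a map from $\Sigma$ to a union of surfaces. Their linking numbers are therefore Hopf invariants, and can be computed after a homotopy which takes place in that $2$-dimensional space (Section 4).

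Our second goal concerns the set of all volumes. Ganter \cite{G} proved the descending chain condition (DCC) for Gorenstein singularities when $C=0$. Wahl showed that it fails for Gorenstein orbifold pairs \cite[(8.8)]{W2}. His \emph{DCC Volumes Conjecture} asserts that it holds for orbifold pairs on rational double points, with least non-zero value $1/3528$. He proved this for star-shaped graphs \cite[(8.2)]{W2}. The conjecture is a special case of the next two results.

\begin{theorem*}[\ref{dcc}]
Let $I\subset[0,1)$ satisfy the DCC. The volumes of pairs with all $1-c_i\in I$ satisfy the DCC, when $X$ ranges over singularities of bounded multiplicity, or of bounded embedding dimension, or over all complete intersections.
\end{theorem*}

\begin{theorem*}[\ref{min}]
The least non-zero volume of an orbifold pair with $X$ of multiplicity $e$ is $1/(42^2e)$. It occurs only on the cone over the rational normal curve of degree $e$, with weights $2,3,7$.
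\end{theorem*}

Here we use the log canonical model, whose relevance was pointed out by Veys (see \cite[\S1]{W2}), and adjunction, as in Alexeev's work on projective surfaces \cite{A}. Section 6 is independent of Sections 3--5.

\section{Zariski decomposition and the nodes of the graph}

We identify a $\Q$-divisor on a log resolution $\tilde X$ with the exceptional $\Q$-divisor having the same intersection numbers with the components $E_a$ of $E$. Put $D=K+E+\sum(1-c_i)\tilde C_i$. In the Zariski decomposition $D=P+N$, the divisor $P$ is nef, $N$ is effective, and $P\cdot N=0$. On a higher log resolution, $P$ is replaced by its pull-back \cite[(3.1)]{W2}. Define $E_a^*$ by $E_a^*\cdot E_b=-\delta_{ab}$; all its coefficients are positive.

Until Section 6 we use the minimal log resolution. A \emph{node} is a component $E_v$ which has genus $g_v>0$, or which meets the rest of $E\cup\tilde C$ in $s_v\geq3$ points. If there is a node, the other components form chains. A chain joins two nodes (possibly equal), or joins a node to some $\tilde C_i$, or is a \emph{dead end}. Chains of the first two kinds may be empty, with determinant $1$. By minimality a dead end has determinant $\alpha\geq2$. Let $\alpha_i$ be the determinant of the chain leading to $\tilde C_i$. For nodes $v,w$ set
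$$\chi_v=2g_v-2+s_v-\sum\frac1\alpha,\qquad t_v=\sum\frac{c_i}{\alpha_i},\qquad G_{vw}=-E_v^*\cdot E_w^*.$$
The sums run over the dead ends at $v$ and over the chains from $v$ to $\tilde C$, respectively. The matrix $G$ is positive definite and has positive entries. Finally put $y_v=P\cdot E_v\geq0$.

\begin{proposition}\label{lin}
\begin{enumerate}
\item $\Vol(X,C)=y^TGy$. It is $0$ if there are no nodes.
\item If $y_v>0$, then $y_v\leq\chi_v-t_v$ and $(Gt)_v=(G(\chi-y))_v$.
\item For every vector $u\geq0$, one has $\Vol(X,C)\geq 2u^TG(\chi-t)-u^TGu$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $E_a$ is not a node, then $D\cdot E_a\leq0$. Either $E_a$ lies in the support of $N$, or $P\cdot E_a=D\cdot E_a-N\cdot E_a\leq0$. In both cases $P\cdot E_a=0$. Hence $P=-\sum y_vE_v^*$, which gives (1).

Let $N_1$ be the cycle on the chains such that $D-N_1$ is orthogonal to the chains. On the chains, $D$ has degree $-1$ on the tip of a dead end, $-c_i$ on the curve meeting $\tilde C_i$, and $0$ elsewhere. So the coefficient of $N_1$ next to a node is $1/\alpha$, $c_i/\alpha_i$ or $0$, according to the kind of chain. Thus
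$$D-N_1=-\sum(\chi_v-t_v)E_v^*.$$
The cycle $N-N_1$ is orthogonal to the chains and has non-negative coefficients at the nodes, so it is effective. If $y_v>0$, it does not contain $E_v$. Now (2) follows from $D-N_1=P+(N-N_1)$, first by intersecting with $E_v$, and then by comparing coefficients of $E_v$.

For (3), the cycle $R=-\sum u_vE_v^*$ is nef and orthogonal to $N_1$. Since $R\cdot N\geq0$ and $(R-P)^2\leq0$,
$$2u^TG(\chi-t)-u^TGu=R^2-2R\cdot D\leq R^2-2R\cdot P\leq-P^2.\qedhere$$
\end{proof}

\section{The link and its tree of hyperbolic planes}

We recall the plumbing description of the link \cite{Mu,N,EN}. Let $U$ be a closed tubular neighbourhood of $L$, and let $M$ be the closure of $\Sigma-U$. If there is a node, then $M$ is cut by tori, one for each chain joining two nodes, into Seifert pieces $M_v$. The base of $M_v$ is an oriented orbifold $O_v$ of Euler characteristic $-\chi_v$. Write $h_v$ for a regular fibre. On a cutting torus, the fibres from the two sides have intersection number equal, up to sign, to the determinant of the chain.

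The boundaries of small discs transverse to $E_a$ and $E_b$ are rationally null-homologous in $\Sigma$, with linking number $-E_a^*\cdot E_b^*$. If $\tilde C_i$ is attached to the node $v$, this gives $\lk(L_i,h_w)=G_{vw}/\alpha_i>0$. Thus, for distinct fibres,
\begin{equation}\label{link}
\lk(h_v,h_w)=G_{vw},\qquad \lk\Big(\sum c_iL_i,h_w\Big)=(Gt)_w.
\end{equation}
In particular $\Vol(X,C)$ is the self-linking number of $\sum y_vh_v$.

Call a node \emph{hyperbolic} if $\chi_v>0$. A non-hyperbolic $O_v$ with boundary is a disc with two cone points of order $2$. We call such a node \emph{flat}; its piece is the twisted $I$-bundle over the Klein bottle.

Suppose there is no hyperbolic node. Then the graph is a chain or a cycle, or $M$ is closed and Seifert over a spherical or Euclidean orbifold, or $M$ consists of one or two flat pieces. In all these cases $\pi_1(M)$ is virtually solvable, and $\Vol(X,C)=0$ by Proposition \ref{lin}.

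For the rest of this section assume there is a hyperbolic node. Then $M$ is irreducible and aspherical, the tori are incompressible, and $\pi=\pi_1(M)$ contains a non-abelian free group. Every other node is hyperbolic or flat. A flat piece is glued to a hyperbolic one, and $\chi_v=t_v=y_v=0$ there. In particular $0\leq y\leq\chi$.

In the universal cover $\tilde M$, a \emph{chamber} is a component over a hyperbolic piece. A \emph{wall} is a component over a flat piece, over a torus between hyperbolic pieces, or over $\partial M$. Chambers and walls are the vertices of a tree. Each wall not in $\partial\tilde M$ adjoins exactly two chambers. Each chamber has a \emph{fibre} $h\in\pi$, which is central in its stabilizer.

\begin{lemma}\label{indep}
The fibres of two chambers adjoining a wall are linearly independent elements of the torus group $\Z^2$ of that wall.
\end{lemma}
\begin{proof}
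Only a wall over a flat piece $M_w$ needs comment. Let $M_v$ be the adjacent piece. The two fibres are $h_v$ and its image under the involution of $\pi_1(\partial M_w)$ given by conjugation in the Klein bottle group. The $+1$-eigenspace is spanned by $h_w$, which is independent of $h_v$. The $-1$-eigenspace dies in $H_1(M_w;\Q)$. But $h_v$ does not die there, because it links a fibre in the interior of $M_v$ with $G_{vv}\neq0$. So $h_v$ is not an eigenvector.
\end{proof}

For each hyperbolic node, write the interior of $O_v$ as $\mathbb H^2/\Gamma_v$, complete and of area $2\pi\chi_v$. Compactify by adding a point at each cusp. Let $Q$ be the union of these compactifications, with two cusps identified when they come from the same cutting torus. There is a map $p:\Sigma\to Q$ which collapses the Seifert fibres, and sends the cutting tori, the flat pieces and the components of $U$ to cusps.

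Do the same in $\tilde M$. Each chamber becomes a \emph{block}, a copy of $\mathbb H^2$ together with the parabolic points of $\Gamma_v$, and each wall becomes a cusp. We topologize a small horoball with its parabolic point as the cone on its horocycle. The result is a contractible space $\HH$, a tree of blocks joined at cusps. The group $\pi$ acts on $\HH$ with quotient $Q$, and $p$ lifts to an equivariant map $\tilde p:\tilde M\to\HH$.

Any two points of $\HH$ are joined by a unique \emph{straight path}, made of hyperbolic geodesics in successive blocks. The \emph{gate} of a point in a block is the point at which straight paths from it first reach the block. The straight paths between three points form a geodesic triangle in a single block, possibly degenerate or with ideal vertices, with three legs each traversed twice. This triangle has area at most $\pi$.

\begin{lemma}\label{isom}
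\begin{enumerate}
\item If $1\neq g\in\pi$ has a fixed point in $\HH$, then either $\Fix(g)$ is a point, or $g$ is a power of the fibre of a chamber and $\Fix(g)$ is the corresponding block.
\item If $g$ has no fixed point, neither do its non-zero powers. It translates a straight line, its \emph{axis}, which is preserved by the centralizer of $g$. The image of the axis in $Q$ is compact of area $0$.
\end{enumerate}
Write $\Min(g)$ for the fixed set or the axis, as the case may be.
\begin{enumerate}
\item[(3)] An abelian subgroup $A\subset\pi$ with two generators either fixes a point, or acts on an axis through an infinite cyclic group of translations. The point or axis lies in $\Min(g)$ for all $g\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $g$ fixes two points, it fixes the straight path between them. So it fixes an arc in a block, and acts trivially on that block. Then $g$ is a power of the fibre. By Lemma \ref{indep} it is parabolic on each adjacent block, so it fixes nothing else.

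(2) If $g$ preserves a block, it is hyperbolic there, and we take its usual axis. It preserves no second block, and its powers have no fixed points, since otherwise a gate would be fixed. If $g$ preserves no block, it translates a line in the tree. The axis is then the union of the geodesics joining consecutive cusps on that line. In either case the axis is canonical, and is compact modulo $g$.

(3) Suppose some element of $A$ has no fixed point. Then $A$ preserves its axis, with its direction. In both cases of (2), an element doing so either fixes the axis pointwise or has the same axis, and the group of translations is discrete. Otherwise, let $g_1,g_2$ generate $A$, with $g_1\neq1$; the trivial group needs no argument. Then $g_2$ preserves $\Fix(g_1)$. If this is a point we are done. If it is a block, $g_2$ fixes the gate in it of any point of $\Fix(g_2)$.
\end{proof}

\section{Continuous maps of pairs}

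Primes denote the objects attached to a second pair $(X',C')$.

\begin{definition}\label{cont}
A \emph{continuous map of pairs} is a continuous map $f:\Sigma'\to\Sigma$ with $f^{-1}(L)=L'$ and $f^*C\geq C'$. Explicitly, each $L'_j$ maps into some $L_i$, a small meridian of $L'_j$ winds $m_j$ times around $L_i$, and $m_jc_i\geq c'_j$.
\end{definition}

A holomorphic map of pairs induces a continuous one of the same degree, on taking $\Sigma'=f^{-1}(\Sigma)$.

Given $f$, choose $U'$ with $f(U')\subset U$, and compose $f$ with a radial expansion of $U$. We may then assume that $f$ maps $(M',\partial M')$ to $(M,\partial M)$ and $U'$ to $U$. We say $f$ is \emph{homotopic to a log cover} if $f^*C=C'$ and this map of manifolds with boundary is homotopic to a covering.

In this section assume $\Vol(X,C)>0$ and $d\neq0$. The image of $\varphi=f_*:\pi_1(M')\to\pi$ has finite index, so it is not virtually solvable. Hence both pairs have hyperbolic nodes.

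Suppose $\varphi(h'_w)$ is conjugate to $h_v^k$, with $v$ hyperbolic and $k\in\Z$, possibly $0$. For each such $w$ choose a regular fibre $\gamma_w$ in the interior of $M'_w$. After a homotopy, $f$ maps $\gamma_w$ into a regular fibre of $M_v$ with degree $k$. The $\varphi$-equivariant map $F_0=\tilde p\circ\tilde f:\tilde M'\to\HH$ is then constant on each lift of $\gamma_w$ and on each boundary plane.

\begin{lemma}\label{normal}
The map $F_0$ is equivariantly homotopic, relative to $\partial\tilde M'$ and the lifts of the $\gamma_w$, to a map $F_1$ with the following properties.
\begin{enumerate}
\item A plane over a torus $T$ of the decomposition is mapped to a point if $\varphi(\pi_1T)$ fixes a point, and affinely onto an axis otherwise.
\item If $\varphi(h'_w)$ has no fixed point, $F_1$ maps $\tilde M'_w$ into its axis.
\item Otherwise $F_1|\tilde M'_w$ factors through a map $\tilde O'_w\to\Fix\varphi(h'_w)$.
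\end{enumerate}
\end{lemma}
\begin{proof}
Define $F_1$ on the planes by Lemma \ref{isom}(3), keeping $F_0$ on the boundary. Use affine structures on the tori in which the adjacent fibrations are linear. The planes bounding $\tilde M'_w$ are mapped into $\Min\varphi(h'_w)$, which is contractible and invariant under $\varphi(\pi_1M'_w)$. In case (2), extend equivariantly over the cells of $\tilde M'_w$.

In case (3), the maps on the planes are constant along the fibres, so they descend to $\partial\tilde O'_w$. Give $O'_w$ a cell structure having among its vertices the cone points and, if $\gamma_w$ was chosen, its image. At the latter vertex keep the value of $F_0$. A cone point corresponds to a root $s$ of $h'_w$. By Lemma \ref{isom}(2), $\varphi(s)$ has a fixed point, and we send the cone point there. The other cells are permuted freely by $\pi_1^{orb}(O'_w)$, so the map extends.

Finally, $\pi_1(M')$ acts freely on $\tilde M'$ and $\HH$ is contractible. So $F_0$ and $F_1$ are equivariantly homotopic relative to the subcomplex on which we made them agree.
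\end{proof}

The homotopy descends to $M'$, and extends over $U'$ as a stationary one. We obtain a homotopy $\Psi:\Sigma'\times[0,1]\to Q$ from $p\circ f$ to a map $\bar F_1$.

Call $q\in Q$ \emph{general} if it is not a cusp or cone point, and is not in the image of one of the axes used above, of a cone point of some $O'_w$, or of some $\gamma_w$. The excluded set is closed of area $0$. For general $q$, let $\delta_w(q)$ be the degree over $q$ of $O'_w\to Q$ in case (3), and $0$ in case (2). It is locally constant in $q$.

\begin{proposition}\label{hopf}
For general $q\in O_v$, the integer $\delta_w(q)=\delta_{wv}$ does not depend on $q$. Put $\delta_{wv}=0$ for flat $v$, and $\Delta=(\delta_{wv})$. Let $x$ be any vector supported on the hyperbolic nodes of $(X,C)$.
\begin{enumerate}
\item $(\Delta x)^TG'(\Delta x)=d\cdot x^TGx$. In particular $d>0$.
\item If $\delta_{wv}\neq0$, then $\varphi(h'_w)$ is conjugate to some $h_v^k$, and $(G'\Delta x)_w=k\,(Gx)_v$.
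\end{enumerate}
\end{proposition}
\begin{proof}
Let $q_1\in O_{v_1}$ and $q_2\in O_{v_2}$ be distinct general points, with fibres $h_1,h_2\subset\Sigma$. Near these points $Q$ is a smooth surface. After small perturbations, $f$ is transverse to $h_1,h_2$, and the maps $O'_w\to Q$ and $\Psi$ are transverse to $q_1,q_2$.

The preimages $\Psi^{-1}(q_i)$ are disjoint oriented cobordisms from $f^{-1}(h_i)$ to $\bar F_1^{-1}(q_i)$. The latter is a union of regular fibres, with signed count $\delta_w(q_i)$ in $M'_w$. Disjoint cobordisms in $\Sigma'\times[0,1]$ preserve linking numbers. So \eqref{link} gives
\begin{equation}\label{H}
\delta(q_1)^TG'\delta(q_2)=\lk(f^{-1}h_1,f^{-1}h_2)=d\cdot\lk(h_1,h_2)=d\,G_{v_1v_2}.
\end{equation}
By local constancy the two ends are also equal when $q_1=q_2$. If $v_1=v_2$, it follows that $\delta(q_1)-\delta(q_2)$ has square $0$ for the definite form $G'$. Hence $\delta(q_1)=\delta(q_2)$, and \eqref{H} is (1).

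If $\delta_{wv}\neq0$, then $\varphi(h'_w)$ fixes a point of $\HH$ over a general point of $O_v$. So it is conjugate to some $h_v^k$. The annulus $\gamma_w\times[0,1]$ misses $\Psi^{-1}(q_2)$, and therefore
$$(G'\delta(q_2))_w=\lk(\gamma_w,f^{-1}h_2)=\lk(f\gamma_w,h_2)=k\,G_{vv_2}.$$
This proves (2).
\end{proof}

Write $|\Delta|$ for the matrix $(|\delta_{wv}|)$.

\begin{lemma}\label{area}
One has $|\Delta|\chi\leq\chi'$.
\end{lemma}
\begin{proof}
Fix $w$. As $\chi'_w\geq0$, we may assume we are in case (3) of Lemma \ref{normal}. Let $S$ be a compact surface covering $O'_w$ with degree $n$, with $b$ boundary circles. The group $\pi_1^{orb}(O'_w)$ is infinite and residually finite, and its boundary elements have infinite order. So we can make $(b+2)/n$ arbitrarily small.

Divide $S$ into triangles, with one vertex on each boundary circle and no others, or with a single vertex if $b=0$. There are at most $2n\chi'_w+b+2$ triangles. The map $F_1$ sends the lifted boundary edges to straight paths. Replace it equivariantly on the other lifted edges by straight paths, and extend over the triangles. The new map is equivariantly homotopic to the old one relative to the boundary. Thus it has degree $n\delta_{wv}$ over almost every point of $O_v$.

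Each triangle now covers, with local degree $\pm1$, a single geodesic triangle of area at most $\pi$, and has local degree $0$ almost everywhere else. Integrating over $Q$ gives
$$n\sum_v|\delta_{wv}|\cdot2\pi\chi_v\leq\pi(2n\chi'_w+b+2).$$
Divide by $2\pi n$ and pass to the limit.
\end{proof}

\section{The volume inequality and log covers}

\begin{theorem}\label{main}
A continuous map of pairs of degree $d$ satisfies
$$\Vol(X',C')\geq|d|\cdot\Vol(X,C).$$
If $\Vol(X,C)>0$, then $d\geq0$.
\end{theorem}
\begin{proof}
We may assume $\Vol(X,C)>0$ and $d\neq0$. Then $d>0$ and $\Delta y\neq0$, by Proposition \ref{hopf}. Put
$$u=|\Delta|y\geq0,\qquad r=\chi'-|\Delta|\chi\geq0.$$
Suppose $u_w>0$. Choose $v$ with $\delta_{wv}\neq0$ and $y_v>0$, and let $k$ be as in Proposition \ref{hopf}(2).

As the $L_i$ are rationally null-homologous, $C$ is the coboundary of a class $\lambda\in H^1(\Sigma-L;\Q)$. On loops which are rationally null-homologous in $\Sigma$, this class is the linking number with $\sum c_iL_i$. The coboundary of $f^*\lambda$ is $f^*C\geq C'$, and every $L'_j$ links $h'_w$ positively. By \eqref{link},
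\begin{equation}\label{weights}
(G't')_w\leq(f^*\lambda)(h'_w)=k\,\lambda(h_v)=k\,(Gt)_v,
\end{equation}
with strict inequality unless $f^*C=C'$. Propositions \ref{lin}(2) and \ref{hopf}(2), with $\chi-y\geq0$, give
$$k\,(Gt)_v=k\,(G(\chi-y))_v=(G'\Delta(\chi-y))_w\leq(G'|\Delta|(\chi-y))_w.$$
Since $\chi'-|\Delta|(\chi-y)=u+r$, we conclude that
$$(G'(\chi'-t'))_w\geq(G'(u+r))_w\quad\text{whenever }u_w>0.$$
Now apply Proposition \ref{lin}(3) to $(X',C')$ and the vector $u$. As $G'$ has positive entries,
\begin{equation}\label{chain}
\begin{split}
\Vol(X',C')&\geq u^TG'u+2u^TG'r\geq u^TG'u\\
&\geq(\Delta y)^TG'(\Delta y)=d\cdot\Vol(X,C).
\end{split}
\end{equation}
This is the required inequality.
\end{proof}

For the case of equality we use two classical results.

\begin{itemize}
\item (Kneser \cite{Kn}, Edmonds \cite{E}.) Let $S\to S_0$ be a map of degree $\delta\neq0$ of closed connected oriented surfaces, with $\chi(S_0)<0$. Then $\chi(S)\leq|\delta|\chi(S_0)$, and equality implies that the map is homotopic to a covering. By doubling, the inequality holds for maps of compact surfaces taking boundary to boundary, and equality implies injectivity on $\pi_1$.
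\item (Waldhausen \cite[(6.1)]{Wa}; see \cite[\S2.1]{AFW} for closed manifolds which are not Haken.) Let $M',M$ be compact oriented irreducible aspherical $3$-manifolds with incompressible, possibly empty, boundary. A $\pi_1$-injective map $(M',\partial M')\to(M,\partial M)$ of non-zero degree is homotopic to a covering.
\end{itemize}

\begin{theorem}\label{rigid}
Let $f$ be a continuous map of pairs of degree $d\neq0$, and suppose $\Vol(X,C)>0$. Then $\Vol(X',C')=d\cdot\Vol(X,C)$ if and only if $f$ is homotopic to a log cover.
\end{theorem}
\begin{proof}
Suppose $f$ is homotopic to a log cover. By the Grauert--Remmert extension theorem, the covering of $M$ comes from a finite map of normal germs $X''\to X$, unramified off the preimage of $C$. A meridian of $L'_j$ is a primitive class on its torus and maps to $m_j$ times a meridian. So it is a meridian for $X''$, and the ramification order is $m_j$. We obtain a log cover $(X'',C'')\to(X,C)$ whose weighted link is homeomorphic to that of $(X',C')$. These two pairs have equal volume by Theorem \ref{main}, and Theorem \ref{wahl} gives the equality.

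Conversely, suppose equality holds throughout \eqref{chain}. Since $u\neq0$ and $G'$ has positive entries, $r=0$ and $\Delta y=\pm u$. Also $f^*C=C'$, by \eqref{weights}. It remains to show that $\varphi$ is injective.

\emph{Step 1: fibres.} Let $w$ be hyperbolic. As $r_w=0$, some $\delta_{wv}$ is non-zero, and $\varphi(h'_w)$ is conjugate to $h_v^k$. We have
$$k\,(Gy)_v=(G'\Delta y)_w=\pm(G'u)_w\neq0,$$
so $k\neq0$. Thus for each chamber $c$ of $\tilde M'$, the image of its fibre fixes exactly one block $\Phi(c)$. In particular $v$ is determined by $w$, and $\chi'_w=|\delta_{wv}|\chi_v$.

\emph{Step 2: tori.} The torus group of an interior wall contains two independent fibres, by Lemma \ref{indep}, and their images have fixed points. So its image cannot translate an axis. By Lemmas \ref{isom}(3) and \ref{normal}(1), $F_1$ maps every plane to a point.

\emph{Step 3: pieces.} With $w,v$ as in Step 1, $\varphi$ induces $\rho:\pi_1^{orb}(O'_w)\to\Gamma_v$. Choose a torsion-free subgroup $\Gamma_0\subset\Gamma_v$ of finite index, corresponding to a compact surface $S_0$. Choose a compact surface $S$ finitely covering $O'_w$ with $\rho(\pi_1S)\subset\Gamma_0$. Then $F_1$ maps $S$ to the closed surface obtained by collapsing each boundary circle of $S_0$. By Step 1, the degree $\delta$ of this map satisfies $\chi(S)=|\delta|\chi(S_0)$.

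By Step 2, each boundary circle of $S$ has trivial or parabolic image under $\rho$. Cap off those with trivial image by discs, obtaining $S^+$. Then $\rho$ is induced by a map $(S^+,\partial S^+)\to(S_0,\partial S_0)$. Its degree is $\delta$, because equivariant maps to a block with the same boundary values are homotopic. Kneser's inequality gives $\chi(S^+)\leq\chi(S)$. Hence nothing was capped, equality holds, and $\rho$ is injective on $\pi_1S$.

A hyperbolic orbifold group has no non-trivial finite normal subgroup, so $\rho$ is injective. It sends boundary elements to parabolic elements. Since $k\neq0$, the map $\varphi$ is injective on $\pi_1(M'_w)$.

\emph{Step 4: the tree.} By Step 3, the image of the torus group of a wall fixes a unique point. This point is a cusp of $\Phi(c)$, for each adjoining chamber $c$. So $\Phi$ extends to an equivariant map from the tree of chambers and walls of $\tilde M'$ to the tree of blocks and cusps of $\HH$.

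Two walls of one chamber go to different cusps. Indeed their boundary elements do not commute in $\pi_1^{orb}(O'_w)$, while the stabilizer of a cusp in $\Gamma_v$ is cyclic. Two chambers adjoining one wall go to different blocks, since their fibres have independent images. Thus $\Phi$ is a locally injective map of trees, hence injective. An element of $\ker\varphi$ therefore preserves every chamber, and is trivial by Step 3.
\end{proof}

\begin{corollary}\label{hol}
A holomorphic map of pairs of degree $d$ with
$$\Vol(X',C')=d\cdot\Vol(X,C)>0$$
is a log cover.
\end{corollary}
\begin{proof}
By Theorem \ref{rigid}, the image of $\varphi$ has index $d$. So $f$ factors through a finite map of normal germs $X''\to X$ of degree $d$, unramified off the preimage of $C$. The map $X'\to X''$ is finite of degree one, hence an isomorphism.
\end{proof}

The link of an orbifold pair is a $3$-orbifold with isotropy of order $n_i$ along $L_i$. It is finitely covered by a manifold, the link of a singularity $X_1$, and $\Vol(X_1)$ is the degree times $\Vol(X,C)$ \cite[(6.9)]{W2}. An \emph{orbifold map} is a continuous map covered by a map of universal orbifold covers which is equivariant for a homomorphism of orbifold fundamental groups. It lifts to a map between suitable finite manifold covers.

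\begin{corollary}\label{orb}
Every orbifold map of degree $d$ between links of orbifold pairs satisfies $\Vol(X',C')\geq|d|\cdot\Vol(X,C)$. If the right side is positive, then $d>0$, and equality holds if and only if a lift to finite manifold covers is homotopic to a covering.
\end{corollary}
\begin{proof}
If the covers of the source and target have degrees $n'$ and $n$, the lift has degree $dn'/n$. It is a map between links of singularities of volumes $n'\Vol(X',C')$ and $n\Vol(X,C)$. Apply Theorems \ref{main} and \ref{rigid} with empty curves.
\end{proof}

\section{The set of volumes}

Put $b_i=1-c_i$ and $B=\sum b_iC_i$. Let $X$ have multiplicity $e$. Take a log resolution $\tilde X$ on which the maximal ideal becomes $\OO(-Z)$, with $Z=\sum z_aE_a$. Then $Z\geq E$, the cycle $-Z$ is nef, and $Z^2=-e$. Let $W$ be the set of components with $y_v=P\cdot E_v>0$. The Cauchy--Schwarz inequality gives
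\begin{equation}\label{CS}
\sum_{v\in W}z_vy_v=Z\cdot P\leq\sqrt{e\cdot\Vol(X,C)}.
\end{equation}

If $\Vol(X,C)>0$, contract all components outside $W$. This gives the log canonical model $Y$, with exceptional curve $E_Y$. As $N$ is contracted, $D-N$ is the pull-back of $K_Y+E_Y+B_Y$. So $(Y,E_Y+B_Y)$ is log canonical. We use two standard facts about such pairs \cite[(4.15)]{KM}, \cite[\S3.3]{K}.

First, over a singular point of $Y$, the minimal resolution is a chain of rational curves with a branch of $E_Y$ attached transversally at one end or at both. In the former case there may also be two $-2$-curves forming a fork at the other end. At smooth points of $Y$, the curve $E_Y$ has normal crossings.

Second, adjunction on the normalization of $E_v$ gives
\begin{equation}\label{diff}
y_v=2g_v-2+\sum_xd_x,\qquad 0\leq d_x\leq1.
\end{equation}
Here $d_x=1$ at a fork or a double point of $E_Y$. At any other point, $E_Y$ is smooth, $Y$ has a cyclic quotient singularity of order $m\geq1$, and
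$$d_x=1-\frac1m\Big(1-\sum k_ib_i\Big),\qquad k_i\in\Z_{\geq0}.$$
When $m=1$, the $k_i$ are the local intersection numbers of $E_Y$ with the proper transforms of the $C_i$.

\begin{theorem}\label{min}
An orbifold pair of non-zero volume on a singularity of multiplicity $e$ has $\Vol(X,C)\geq1/(42^2e)$. Equality holds exactly when $X$ is the cone over the rational normal curve of degree $e$ and, apart from components with $n_i=1$, the curve $C$ has three components, with $n_i=2,3,7$, whose proper transforms meet the exceptional curve of the blow-up transversally at distinct points.
\end{theorem}
\begin{proof}
Every non-zero $b_i$ is at least $1/2$, so $\sum k_ib_i$ is $0$, $1$, or a single $b_i$. Thus each $d_x$ is $1$ or has the form $1-1/n$. It is classical that the least positive value of \eqref{diff} is then $1/42$, attained only for $g_v=0$ and non-zero coefficients $1/2,2/3,6/7$. The bound follows from \eqref{CS}.

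If equality holds, then $W=\{v\}$, $z_v=1$, $y_v=1/42$, and $Z$ is proportional to $P$. So $Z$ is orthogonal to the contracted curves. The proper transform of a general hyperplane section therefore misses any given point of $E_Y$, which shows that $E_Y$ is Cartier. It is smooth, because all $d_x<1$. Hence $Y$ is smooth, and $E_Y$ is a rational curve of self-intersection $-e$. The description of $C$ follows from the values of the $d_x$. Conversely, such a pair has volume $(1/42)^2/e$.
\end{proof}

\begin{proposition}\label{bdd}
Let $I\subset[0,1)$ satisfy the DCC. Every infinite sequence of pairs with $b_i\in I$, bounded multiplicity and bounded positive volume has a subsequence with non-decreasing volumes.
\end{proposition}
\begin{proof}
Finite sums from a DCC set of non-negative numbers again satisfy the DCC. So by \eqref{diff} the $y_v$ lie in a fixed DCC set, and are bounded away from $0$. By \eqref{CS}, the cardinality of $W$ and the numbers $z_v,y_v$ for $v\in W$ are bounded. A singular point of $Y$ or of $E_Y$ contributes at least $1/2$ to some sum \eqref{diff}. Hence the number of these points is bounded too.

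Push all divisors forward to the minimal resolution $\tilde Y$ of $Y$. There $-Z$ is still nef, $-Z^2\leq e$, and $D=P+N$ with $N$ effective. We have $Z\cdot N\leq0$, $Z\cdot\tilde B\geq0$ and $-Z\cdot E\leq-Z^2$. Therefore
$$K\cdot Z=Z\cdot P+Z\cdot N-Z\cdot\tilde B-Z\cdot E\leq Z\cdot P+e$$
is bounded above. Now $K\cdot E_a\geq0$ for $a\notin W$, by minimality, and $K\cdot E_v\geq-1$ for $v\in W$. It follows that all $K\cdot E_a$ are bounded, hence so are the self-intersections, and that $K\cdot E_a=0$ with a bounded number of exceptions.

Call a vertex of the dual graph of $\tilde Y$ \emph{plain} if it is a $-2$-curve of valence two which is not in $W$. By the description of the singular points of $Y$, the other vertices are bounded in number and valence. So there are finitely many weighted graphs, with $W$ marked, up to the lengths of the strings of plain vertices. Pass to a subsequence with one such type, along which each of these lengths and each $y_v$ is non-decreasing.

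Let $A$ be the negative of the intersection matrix of $\tilde Y$, and extend $y$ by $0$ off $W$. Then
$$\Vol(X,C)=y^TA^{-1}y=\max_x\,(2y^Tx-x^TAx).$$
The first expression is non-decreasing in $y$, as $A^{-1}$ has positive entries. Next insert a plain vertex $c$ into an edge $ab$. This changes $x^TAx$ by
$$2x_c^2-2x_c(x_a+x_b)+2x_ax_b=2(x_c-x_a)(x_c-x_b),$$
which vanishes for $x_c=x_a$. So the maximum does not decrease. The volumes are thus non-decreasing along the subsequence.
\end{proof}

\begin{lemma}\label{emb}
If $X$ has embedding dimension $\nu$ and multiplicity $e\geq\nu$, then $\Vol(X,C)\geq4(e-\nu)^2/e$.
\end{lemma}
\begin{proof}
A general hyperplane section is a reduced curve of multiplicity $e$ and embedding dimension $\nu-1$. Let $\OO$ be its local ring, $\m$ its maximal ideal, and $\bar\OO$ its normalization. The space $\bar\OO/\m^2\bar\OO$ has dimension $2e$, and the image of $\OO$ in it has dimension at most $\nu$. So $\delta=\dim\bar\OO/\OO\geq2e-\nu$.

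On $\tilde X$ one has Morales' formula $2\delta=K\cdot Z-Z^2$ \cite{Mo}. Hence
$$Z\cdot P\geq Z\cdot(K+E)\geq(2\delta-e)-e\geq2(e-\nu).$$
Now apply \eqref{CS}.
\end{proof}

\begin{theorem}\label{dcc}
Let $I\subset[0,1)$ satisfy the DCC. The set of volumes of pairs $(X,C)$ with all $1-c_i\in I$ satisfies the DCC, when $X$ ranges over any one of the following classes:
\begin{enumerate}
\item singularities of bounded multiplicity;
\item singularities of bounded embedding dimension;
\item all complete intersections.
\end{enumerate}
\end{theorem}
\begin{proof}
A strictly decreasing sequence of volumes is positive and bounded. We claim that its multiplicities are bounded. In case (2) this follows from Lemma \ref{emb}. It also follows in case (3), where $e\geq2^{\nu-2}$. Proposition \ref{bdd} now gives a contradiction.
\end{proof}

\begin{corollary}
The DCC Volumes Conjecture of \cite{W2} holds: the volumes of orbifold pairs on rational double points satisfy the DCC, and their least non-zero value is $1/3528$.
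\end{corollary}
\begin{proof}
Take $I=\{1-1/n\mid n\geq1\}$ and $e=2$ in Theorems \ref{dcc} and \ref{min}. The cone over a conic is the $A_1$ singularity.
\end{proof}

Some restriction on $X$ is needed in Theorem \ref{dcc}. The pairs of Theorem \ref{min} lie on cyclic quotient singularities, and their volumes decrease to $0$. By \cite[(8.8)]{W2}, ``complete intersection'' cannot be replaced by ``Gorenstein.''

\end{document}
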